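\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Parametric Decay of Gravitational Radiation into Alfv\'en-Rao Modes in Inhomogeneous Dusty Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the parametric decay of a gravitational wave into Alfv\'en-Rao modes in a cold dusty plasma that is stratified across the magnetic field. Allowing for arbitrary density profiles, mobile dust and any Alfv\'en speed, we reduce the linearized problem to a wave equation with a time-periodic potential, and derive a variational criterion for instability. For linear polarization along the gradient or right-handed circular polarization, and above the Rao cut-off, the threshold is exactly zero whenever half the gravitational frequency $\omega_g$ belongs to the spectrum of the plasma. To leading order in the amplitude $h$, the growth rate then lies between $h\omega_g/8$ and $h\omega_g/2$ for every profile, and both limits are attained. For smooth unbounded plasmas the threshold, previously estimated to be inversely proportional to the gradient length, falls faster than any power of that length.
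\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) can transfer energy to a plasma in several ways. A GW that crosses a magnetic field drives magnetohydrodynamic (MHD) waves linearly, at its own frequency \cite{Papadopoulos2001,Moortgat2004}. A GW may also act as the pump of a parametric instability. This has been studied for decay into Langmuir and electromagnetic waves \cite{Brodin1999,Brodin2009} and into MHD waves \cite{Servin2000}, and more recently for refractive and dispersive media \cite{Brandenberger2022,Mahajan2022} and chiral plasmas \cite{Pandey2026}. In these works the medium is homogeneous. The growth rate is typically of order $h\omega_g$, where $h$ and $\omega_g$ are the GW amplitude and frequency, so the decay products travel some $1/h$ wavelengths in one growth time. Inhomogeneity has therefore been regarded as a main obstacle \cite{Brodin1999}, and its treatment was left open in Ref.~\cite{Servin2000}. Forsberg \textit{et al.} \cite{Forsberg2006} considered decay into the Alfv\'en-Rao modes \cite{Rao1995} of a dusty plasma. By inserting a gradient length $\ell$ into the homogeneous theory, they estimated the threshold as $h\approx16v_g/\omega_g\ell$, where $v_g$ is the group velocity. They concluded that it is particularly low when $\omega_g$ is close to twice the Rao cut-off frequency, where $v_g$ vanishes.

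In the present paper we treat the inhomogeneous problem directly, for a plasma stratified across the magnetic field. We prove a lower bound on the growth rate that requires no smoothness or slow variation of the profiles. It shows that the gradient length does not set the threshold, and that tuning to the cut-off is not needed to remove it. The reason is that the two decay products are time-reversed partners. Their local wavenumbers cancel at every point, so the phase mismatch behind the usual convective threshold \cite{Rosenbluth1972} never builds up. The idea of such pairing goes back to Anderson's theory of dirty superconductors \cite{Anderson1959}. Uniform pumping of inhomogeneous media has been studied for spin waves \cite{Zakharov1972} and for two-plasmon decay \cite{Gusakov2018}. Mathematical results on parametric growth are available for noise that is random in time \cite{Zanchin1999} and for specially constructed potentials \cite{Colombini2009}. Here we need a bound for each static profile, in a situation where the coupling strength varies in space and the pump also couples the decay products to their higher harmonics. We obtain it from a variational principle that retains all harmonics.

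\section{Basic equations}

We describe a GW propagating along the $z$-axis by the metric
\begin{equation}
ds^2=-c^2dt^2+g_{ab}(u)\,dx^adx^b+dz^2,\qquad
(g_{ab})=\exp\begin{pmatrix}h_+&h_\times\\ h_\times&-h_+\end{pmatrix},
\label{metric}
\end{equation}
where $a,b\in\{x,y\}$ and $u=t-z/c$. To first order this is the usual transverse-traceless metric, and the exponential form gives $\det g_{ab}=1$. As in Refs.~\cite{Servin2000,Forsberg2006}, the background curvature is neglected, and we treat the metric as prescribed. We use coordinate components and Gaussian units, and a dot denotes $\partial_u$.

The plasma is cold. It consists of massless electrons and a finite number of massive species $j$ (ions and dust grains), with charge densities $\sigma_j(x)$ and mass densities $\rho_j(x)>0$. Neutrality requires $\sigma\equiv\sum_j\sigma_j=en_e>0$. An immobile dust species contributes to $\sigma$ but has no velocity. Lines of constant $x,y,z$ are geodesics of (\ref{metric}). Hence the state with all species at rest in a uniform field $F_{xy}=B_0>0$ is an exact equilibrium for any profiles. The plasma may fill all $x$, or be bounded by conducting walls.

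We linearize about this state and consider perturbations that depend on $x$ and $u$. Thus a decay product of frequency $\omega_g/2$ carries half the GW wavenumber, and initial data are given on a wave front. For a vector potential with components $A_a(x,u)$ only, we have $E_z=0$, $E_a=-\dot A_a/c$ and $F^{a0}=F^{az}=g^{ab}\dot A_b/c$. Since $c^{-1}\partial_t+\partial_z$ annihilates functions of $u$, the displacement current cancels against the $z$-derivative in Amp\`ere's law, whose transverse components become
\begin{equation}
j^x=0,\qquad j^y=-\frac{c}{4\pi}\partial_x^2A_y .
\label{ampere}
\end{equation}
The remaining Maxwell equations fix the perturbed density and the parallel velocity of the electrons, which enter nowhere else. Electron continuity then follows from charge conservation.

Let $\xi^a$ denote a displacement, and let $\epsilon_{ab}$ be antisymmetric with $\epsilon_{xy}=1$. The electrons obey $E_a=-(B_0/c)\epsilon_{ab}\dot\xi_e^b$, so that $A_y=-B_0\xi_e^x$. The massive species have no parallel motion, and obey
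\begin{equation}
\rho_j\partial_u\bigl(g_{ab}\dot\xi_j^b\bigr)=\frac{\sigma_jB_0}{c}\epsilon_{ab}\bigl(\dot\xi_j^b-\dot\xi_e^b\bigr).
\label{momentum}
\end{equation}
From (\ref{ampere}) we have $\sigma\xi_e^x=\sum_j\sigma_j\xi_j^x$ and $\sigma\dot\xi_e^y=\sum_j\sigma_j\dot\xi_j^y-(cB_0/4\pi)\partial_x^2\xi_e^x$. We collect the mobile species into vectors with components $X_j=\rho_j^{1/2}\xi_j^x$ and $Y_j=\rho_j^{1/2}\xi_j^y$. Then Eq.~(\ref{momentum}) reads
\begin{eqnarray}
\partial_u\bigl(g_{xx}\dot X+g_{xy}\dot Y\bigr)&=&-\Omega\dot Y-KX,\label{Xeq}\\
\partial_u\bigl(g_{xy}\dot X+g_{yy}\dot Y\bigr)&=&\Omega\dot X,\label{Yeq}
\end{eqnarray}
where
\begin{equation}
\Omega_{jk}=\frac{B_0}{c\sqrt{\rho_j\rho_k}}\left(\frac{\sigma_j\sigma_k}{\sigma}-\sigma_j\delta_{jk}\right),\qquad
KX=-C\,\partial_x^2(C\cdot X),\qquad
C_j=\frac{\sigma_jB_0}{\sigma\sqrt{4\pi\rho_j}} .
\end{equation}
We note that neither $C\ll c$ nor quasineutrality of the perturbation has been assumed.

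The matrix $\Omega(x)$ is symmetric, and its eigenvalues are the local cut-off frequencies. Inequalities for matrices will refer to their eigenvalues. For one ion species and negatively charged dust we have $\Omega\ge0$ \cite{positive-note}. If in addition the dust is immobile, which is the model of Ref.~\cite{Forsberg2006}, $\Omega$ is the Rao frequency $\Omega_R=(eB_0/m_ic)Z_dn_d/n_e$ and $C$ is the Alfv\'en speed $C_A$ used there.

We assume only that $\Omega$, $|C|$ and $1/|C|$ are bounded measurable functions. With the scalar product $\langle X,X'\rangle=\int X\cdot X'dx$, we define $K$ as the self-adjoint operator of the quadratic form $\int[\partial_x(C\cdot X)]^2dx$, where $C\cdot X=0$ at any wall. Equations (\ref{Xeq}) and (\ref{Yeq}) then give the energy balance
\begin{equation}
\mathcal E=\tfrac12g_{ab}\langle\dot X^a,\dot X^b\rangle+\tfrac12\langle X,KX\rangle,\qquad
\dot{\mathcal E}=-\tfrac12\dot g_{ab}\langle\dot X^a,\dot X^b\rangle,
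\label{energy}
\end{equation}
where $X^a=(X,Y)$.

Next we integrate (\ref{Yeq}) and set the constant to zero, which selects an invariant class of perturbations. The same elimination is used for a single charged particle in a GW \cite{Kleidis1996}. With $w=g_{yy}$ and $\beta=g_{xy}/g_{yy}$ we get $\dot Y=\Omega X/w-\beta\dot X$, and hence $g_{xx}\dot X+g_{xy}\dot Y=\dot X/w+\beta\Omega X$. Equation (\ref{Xeq}) becomes
\begin{equation}
\partial_u\bigl(\dot X/w\bigr)+\bigl(K+\Omega^2/w+\dot\beta\,\Omega\bigr)X=0 .
\label{master}
\end{equation}
Finally we introduce $\tau=\int_0^uw^{1/2}du$, $f=w^{-1/4}$ and $\zeta=fX$. Since $\partial_\tau[f^2\partial_\tau(\zeta/f)]=f\partial_\tau^2\zeta-\zeta\partial_\tau^2f$, we obtain
\begin{equation}
\partial_\tau^2\zeta+(L+W)\zeta=0,\qquad L=K+\Omega^2,\qquad
W=\left(\frac1w-1\right)\Omega^2+\dot\beta\,\Omega-\frac{\partial_\tau^2f}{f}.
\label{wave}
\end{equation}
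The GW now enters only through the bounded symmetric potential $W(x,\tau)$. The spectrum of $L$ consists of the squared frequencies of the free waves. For a homogeneous plasma with immobile dust these obey the Alfv\'en-Rao dispersion relation $\omega^2=\Omega_R^2+k_x^2C_A^2$.

\section{Derivation of the growth rate}

We now let the GW be monochromatic, with $\omega\equiv\omega_g/2$ and
\begin{equation}
h_+=h\cos2\omega u,\qquad h_\times=\varepsilon h\sin2\omega u,\qquad |\varepsilon|\le1 .
\label{pump}
\end{equation}
Here $\varepsilon=0$ is linear polarization along the gradient, and $\varepsilon=1$ is circular polarization that is right-handed about the magnetic field. Since $w$ is even in $u$ and $\beta$ is odd, $W$ is an even function of $\tau$. Its period is $\pi/\bar\omega$, where $\bar\omega=\omega[1+O(h^2)]$ and $\bar\omega\tau=\omega u+O(h)$. Using $1/w=1+h_++O(h^2)$, $f=1+h_+/4+O(h^2)$ and $\beta=h_\times+O(h^2)$, we find
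\begin{equation}
W=4\omega\Gamma\cos2\bar\omega\tau+O(h^2\omega^2),\qquad
\Gamma(x)=\frac{h}{4\omega}\left(\omega^2+2\varepsilon\omega\Omega+\Omega^2\right)\ge0 .
\label{Gamma}
\end{equation}
For a homogeneous plasma with immobile dust, (\ref{wave}) is then Mathieu's equation to leading order, and $\Gamma$ is the resonant growth rate \cite{coefficient-note}. In general we refer to $\Gamma$ as the local growth rate.

The true growth rate $\gamma$ is defined as the supremum of $\limsup_{u\to\infty}(2u)^{-1}\ln\mathcal E$ over the solutions of (\ref{master}) with finite energy and square integrable $X$. Since $X$ is the time integral of $\dot X$, a positive growth rate is unchanged if $\mathcal E$ is replaced by the squared norm $\|\partial_\tau\zeta\|^2+\langle\zeta,(L+\omega^2)\zeta\rangle$. An upper bound follows from (\ref{energy}). The eigenvalues of $g^{-1}\dot g$ have modulus at most $2h\omega[1+O(h^2)]$, and so
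\begin{equation}
\gamma\le h\omega\,[1+O(h^2)] .
\label{upper}
\end{equation}

To obtain a lower bound, we first derive an instability criterion that holds at any amplitude. For real $\lambda>0$ we write
\begin{equation}
\zeta=e^{\lambda\tau}\phi,\qquad
\phi=\sum_{n=1,3,5,\ldots}e^{i\pi/4}(p_n+iq_n)e^{-in\bar\omega\tau}+\mathrm{c.c.},
\label{ansatz}
\end{equation}
where $p_n(x)$ and $q_n(x)$ are real. We also write $W=\sum_mW_me^{-im\bar\omega\tau}$, with $m$ even. Because $W$ is even in $\tau$, the coefficients $W_m=W_{-m}$ are real symmetric matrices. On square summable sequences $q=(q_1,q_3,\ldots)$ we define the symmetric operators
\begin{equation}
N_{nm}=n\bar\omega\,\delta_{nm},\qquad T_{nm}=W_{n-m},\qquad G_{nm}=W_{n+m},
\end{equation}
and
\begin{equation}
H=L-N^2+\lambda^2+T,\qquad P_\pm=2\lambda N\pm G .
\end{equation}
Both $T$ and $G$ are blocks of the operator of multiplication by $W$, so their norms are at most $\sup\|W\|$. Inserting (\ref{ansatz}) into the left-hand side of (\ref{wave}), we find that the coefficient of $e^{\lambda\tau}e^{i\pi/4}e^{-in\bar\omega\tau}$ is the $n$th component of
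\begin{equation}
(Hp+P_-q)+i\,(Hq-P_+p).
\label{floquet}
\end{equation}
If $P_+$ is positive, the imaginary part vanishes for $p=P_+^{-1}Hq$. The real part is then $S_\lambda q$, where $S_\lambda$ is the operator of the quadratic form
\begin{equation}
S_\lambda[q]=\langle q,P_-q\rangle+\langle Hq,P_+^{-1}Hq\rangle .
\label{form}
\end{equation}
This elimination is modelled on the variational treatment of eigenvalues in the gap of Dirac operators \cite{Dolbeault2000}.

Suppose that at some $\lambda=\lambda_0>0$ we have $P_+\ge\alpha N$ with $\alpha>0$, and that $S_{\lambda_0}[q]<0$ for some $q$. For all $\lambda\ge\lambda_0$, the operator $N^{-1/2}P_+N^{-1/2}$ is then bounded, has a bounded inverse, and depends smoothly on $\lambda$. We define the form (\ref{form}) on the sequences for which
\[
\|q\|_*^2=\|N^{1/2}q\|^2+\|N^{-1/2}(L-N^2)q\|^2
\]
is finite. Since $T$ and $G$ are bounded, adding a large multiple of $\|q\|^2$ makes $S_\lambda[q]$ equivalent to $\|q\|_*^2$. Moreover, $|\partial_\lambda S_\lambda[q]|$ is bounded by a multiple of $\|q\|_*^2$. Both statements hold locally uniformly in $\lambda$. Hence the form is closed and bounded below, and the bottom of the spectrum of $S_\lambda$,
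\[
\mu(\lambda)=\inf_{\|q\|=1}S_\lambda[q],
\]
is continuous in $\lambda$. It is negative at $\lambda_0$. It is positive for $2\lambda\bar\omega>\|G\|$, where both terms of (\ref{form}) are nonnegative and $P_-$ is strictly positive. Thus $\mu(\lambda_1)=0$ for some $\lambda_1>\lambda_0$.

Since zero belongs to the spectrum of the self-adjoint operator $S_{\lambda_1}$, there are sequences $q$ of unit norm for which $\|S_{\lambda_1}q\|$ is arbitrarily small. With $p=P_+^{-1}Hq$, Eqs.~(\ref{ansatz}) and (\ref{floquet}) give periodic functions $\phi$ such that
\begin{equation}
\left(\partial_\tau^2+L+W\right)e^{\lambda_1\tau}\phi=e^{\lambda_1\tau}R .
\label{forced}
\end{equation}
Here the time average of $\|\phi\|^2$ is at least $2$, while that of $\|R\|^2$ is arbitrarily small. These are solutions of finite energy \cite{energy-note}. Now assume that the growth rate of (\ref{wave}), measured in $\tau$, is less than $\lambda_1$. By the uniform boundedness principle and periodicity, the propagator from $\tau'$ to $\tau$ is then bounded by a multiple of $e^{\lambda'(\tau-\tau')}$, for some $\lambda'<\lambda_1$. Duhamel's formula for (\ref{forced}), taken from $\tau=-\infty$, bounds the average of $\|\phi\|^2$ by a fixed multiple of that of $\|R\|^2$. This is a contradiction. We have therefore shown that
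\begin{equation}
P_+\ge\alpha N\quad\text{and}\quad S_{\lambda}[q]<0\quad\text{at }\lambda=\lambda_0
\qquad\Longrightarrow\qquad\gamma>\lambda_0\,\omega/\bar\omega .
\label{criterion}
\end{equation}

It remains to choose $q$. Let $\chi(x)$ be a real function in the domain of $L$, with $\|\chi\|=1$, and let $\gamma_1>0$ and $\Delta$ be numbers such that
\begin{equation}
\|(L-\omega^2)\chi\|\le2\omega\Delta,\qquad \Delta\le\gamma_1/2,\qquad
\gamma_1\le\Gamma\le4\gamma_1\ \text{ on the support of }\chi .
\label{hypotheses}
\end{equation}
Thus $\chi$ is an approximate free wave with frequency mismatch $\Delta$. Below, the constants in the $O$-terms depend only on upper bounds for $\|\Omega\|/\omega$ and $h\omega/\gamma_1$. In particular they do not depend on $C(x)$ or on any derivative of the profiles. We use units with $\omega=1$ and take $\lambda=\gamma_1(1-\delta)$ with $0\le\delta\le1/3$. Then $\Gamma$, $\Delta$ and $\lambda$ are $O(h)$, and $1/\lambda=O(1/h)$.

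From (\ref{Gamma}) we have $G_{nm}=2\Gamma\delta_{n1}\delta_{m1}+O(h^2)$ in operator norm. Since $\Gamma\ge0$, this gives
\begin{equation}
P_+\ge2\,[1-O(h)]\,\mathrm{diag}\left(\lambda+\Gamma,\ 3\lambda,\ 5\lambda,\ \ldots\right).
\label{Pplus}
\end{equation}
For small $h$ the first condition in (\ref{criterion}) therefore holds, and taking inverses in (\ref{Pplus}) bounds $P_+^{-1}$ from above. With $\bar\Gamma=\langle\chi,\Gamma\chi\rangle$ we choose
\begin{equation}
q_1=\chi,\qquad q_3=\tfrac14\bar\Gamma\chi,\qquad q_n=0\quad(n\ge5).
\end{equation}
Up to $O(h^2)$, the operator $T$ couples neighbouring harmonics with strength $2\Gamma$. Hence, apart from a remainder of norm $O(h^2)$, the only components of $Hq$ are
\begin{equation}
(Hq)_1=(L-1)\chi,\qquad (Hq)_3=2\Gamma\chi-8q_3=2(\Gamma-\bar\Gamma)\chi .
\end{equation}
The first of these vanishes outside the support of $\chi$, so we may use $\Gamma\ge\gamma_1$ when applying (\ref{Pplus}) to it. Furthermore, $\langle q,P_-q\rangle=2(\lambda-\bar\Gamma)+O(h^2)$. Collecting terms, we obtain
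\begin{equation}
\tfrac12S_\lambda[q]\le\lambda-\bar\Gamma+\frac{\Delta^2}{\lambda+\gamma_1}+\frac{V}{3\lambda}+O(h^2),\qquad
V=\|(\Gamma-\bar\Gamma)\chi\|^2 .
\label{estimate}
\end{equation}
The term containing $V$ bounds the loss to the third harmonic, which in a rough profile is of the same order as the gain.

To control this term we use $\langle\chi,(4\gamma_1-\Gamma)(\Gamma-\gamma_1)\chi\rangle\ge0$, which is the variance inequality of Ref.~\cite{Bhatia2000}. Writing $\bar\Gamma=\gamma_1(1+\eta)$, it gives $V\le\gamma_1^2\eta(3-\eta)$. For some constant $c_1>0$ we then have
\begin{equation}
\frac{S_\lambda[q]}{2\gamma_1}\le-\delta+\frac{\eta\delta-\eta^2/3}{1-\delta}+\frac{\Delta^2/\gamma_1^2}{2-\delta}+c_1h
\le-\frac58\delta+\frac35\frac{\Delta^2}{\gamma_1^2}+c_1h .
\end{equation}
In the last step we used $\eta\delta-\eta^2/3\le3\delta^2/4$ and $\delta\le1/3$. The right-hand side is negative for $\delta=\Delta^2/\gamma_1^2+2c_1h$, and this value is below $1/3$ when $h$ is small. Applying (\ref{criterion}) and restoring $\omega$, we arrive at our main result. Under the conditions (\ref{hypotheses}),
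\begin{equation}
\gamma\ge\gamma_1-\frac{\Delta^2}{\gamma_1}-c_0h^2\omega\qquad\text{for }0<h\le h_0,
\label{main}
\end{equation}
where $c_0$ and $h_0>0$ depend only on the bounds for $\|\Omega\|/\omega$ and $h\omega/\gamma_1$.

The condition $\Gamma\le4\gamma_1$ can be dropped if the dust is immobile, there is one ion species, and $\Omega_R$ varies smoothly on a length $\ell\gg C_A/\omega$. In that case we take $q_3=\Gamma\chi/4$ instead. Equation (\ref{estimate}) then holds with $V=\|[L,\Gamma]\chi\|^2/64$, where $[L,\Gamma]\chi=-C_A[\Gamma''C_A\chi+2\Gamma'(C_A\chi)']$ and a prime denotes $\partial_x$. Since $\|(C_A\chi)'\|^2\le\langle\chi,L\chi\rangle\le1+2\Delta$, we have $V=O(h^2C_A^2/\ell^2)$. For an eigenmode with $\Delta=0$ this yields $\gamma\ge\bar\Gamma\,[1-O(h)-O(C_A^2/\omega^2\ell^2)]$. To leading order, the growth rate is thus at least the average of the local rate over the mode.

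Finally, the GW need not be parallel to the field if $C\ll c$. In that limit we may drop the displacement current and regard the metric as a function $g_{ij}(t)$ of time alone, with unit determinant. The static state is then an equilibrium for any GW direction. The covariant $z$-momenta remain zero, and the magnetic force acquires a factor $g_{zz}$. Hence (\ref{Xeq}) and (\ref{Yeq}) hold with $K$ replaced by $g_{zz}K$, and with $g_{ab}$ replaced by the inverse of the $2\times2$ block $g^{ab}$, which has determinant $1/g_{zz}$. The same elimination gives
\begin{equation}
\partial_t\bigl(\dot X/w\bigr)+\bigl[g_{zz}(K+\Omega^2/w)+\dot\beta\,\Omega\bigr]X=0,\qquad w=g^{xx},\quad\beta=-g^{xy}/g^{xx}.
\end{equation}
With $d\tau=(wg_{zz})^{1/2}dt$ and $f=(g_{zz}/w)^{1/4}$ this again takes the form (\ref{wave}), now with $W=h_{xx}\Omega^2+\dot h_{xy}\Omega+\ddot h_{yy}/4+O(h^2\omega^2)$. For the wave (\ref{pump}) propagating in the $yz$-plane at an angle $\theta$ to the field, we have $h_{xx}=h_+$, $h_{xy}=h_\times\cos\theta$ and $h_{yy}=-h_+\cos^2\theta$, and $W$ is still even. Within this approximation, (\ref{main}) therefore holds with
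\begin{equation}
\Gamma=\frac{h}{4\omega}\left(\omega^2\cos^2\theta+2\varepsilon\omega\Omega\cos\theta+\Omega^2\right).
\end{equation}

\section{Summary and discussion}

We have reduced the parametric decay of a GW in a stratified dusty plasma to the wave equation (\ref{wave}), and proved the lower bound (\ref{main}) on its growth rate. To see what the bound implies, we consider parallel propagation with $0\le\varepsilon\le1$, and let $0\le\Omega(x)\le\omega$, so that the decay products are everywhere above cut-off. Then $h\omega/4\le\Gamma\le h\omega$. The last condition in (\ref{hypotheses}) holds automatically with $\gamma_1=\inf\Gamma$, and $c_0$ and $h_0$ are absolute constants. Furthermore, $\Delta$ can be taken arbitrarily close to
\begin{equation}
\Delta_0=\frac{1}{2\omega}\,\mathrm{dist}\bigl(\omega^2,\mathrm{spec}\,L\bigr).
\end{equation}
The plasma is thus unstable for all $h\le h_0$ above a threshold that satisfies
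\begin{equation}
h_{\rm thr}\le16\Delta_0/\omega_g .
\label{threshold}
\end{equation}
This has the form of the estimate in Ref.~\cite{Forsberg2006}, but with $v_g/\ell$ replaced by the distance to the spectrum. If $\omega^2$ belongs to the spectrum the threshold is zero, and (\ref{upper}) and (\ref{main}) give
\begin{equation}
\frac{h\omega_g}{8}\,[1-O(h)]\le\gamma\le\frac{h\omega_g}{2}\,[1+O(h^2)]
\label{bracket}
\end{equation}
for every profile. Neither coefficient can be improved. The lower one is attained in a homogeneous plasma without dust, and the upper one at the cut-off of a homogeneous dusty plasma with $\varepsilon=1$. The result covers all eigenfrequencies of a bounded slab and all pass bands of a periodic plasma, however steep or irregular the profiles are. Evanescent regions are also allowed in (\ref{main}), since for $\varepsilon=1$ the condition on $\Gamma$ only requires $\Omega_{\max}\le\omega+2\Omega_{\min}$.

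For the model of Ref.~\cite{Forsberg2006} we can estimate $\Delta_0$ explicitly. With $\xi=C_A\chi$ and $k^2=(\omega^2-\Omega_R^2)/C_A^2$ we have $(L-\omega^2)\chi=-C_A(\xi''+k^2\xi)$. If $C_A$ and $\Omega_R$ tend to limits as $x\to\infty$, long wave packets placed far out show that $\Delta_0=0$ for all $\omega\ge\Omega_R(\infty)$.

Suppose instead that they are arbitrary smooth functions of $x/\ell$ on an unbounded interval, with all derivatives bounded and with $k$ bounded away from zero. We then use the standard phase-integral functions \cite{Froman1996}
\begin{equation}
\xi=k_m^{-1/2}\exp\left(i\int k_m\,dx\right),\qquad k_0=k,\qquad k_{m+1}^2=k^2+k_m^{1/2}\bigl(k_m^{-1/2}\bigr)'' .
\end{equation}
They satisfy $\xi''+k^2\xi=(k_{m+1}^2-k_m^2)\xi$, and by induction $k_{m+1}^2-k_m^2=O(\ell^{-2m-2})$. We multiply $\xi$ by a smooth envelope of width $D$, which adds $O(v_g/D)$ to $\Delta$, and take the real or imaginary part. Letting $D\to\infty$, we find from (\ref{threshold}) that
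\begin{equation}
h_{\rm thr}\le\frac{4}{\omega^2}\sup_xC_A^2\left|k_{m+1}^2-k_m^2\right|=O\!\left[\left(\frac{C_A}{\omega\ell}\right)^{2m+2}\right]
\qquad\text{for every }m\ge0 .
\end{equation}
Hence there is no threshold of order $1/\ell$ at any frequency above the cut-off. The waves may cross many gradient lengths in one growth time, and the growth rate is still of order $h\omega_g$. In a layer of finite width $D$, a term of order $v_g/\omega D$ remains in the bound, and it is for this term that the small group velocity near the cut-off is useful.

The dust also makes the coupling depend on the helicity. For circular polarization $\Gamma=h(\omega\pm\Omega_R)^2/4\omega$. At the cut-off, one helicity therefore has four times the dust-free growth rate, while the other decouples. A similar selection occurs in the cyclotron resonance of GWs \cite{Servin2001}.

Our proof requires the gradient to be perpendicular to both the magnetic field and the GW direction, and we have not treated inhomogeneity in more than one dimension. It also requires the major axis of the polarization ellipse to lie along the gradient, which is no restriction for circular polarization. If $\Omega$ is a constant scalar, the restriction on the polarization disappears altogether. The spectral decomposition of $K$ then reduces (\ref{master}) to the equation for a homogeneous plasma, for any waveform and any $C_A(x)$. Dissipation has been omitted, and the limits due to background curvature and pulse duration noted in Ref.~\cite{Forsberg2006} remain. In particular, Eq.~(\ref{upper}) shows that a large gain needs of the order of $1/h$ wave periods, and we do not claim that any particular source provides this. Within the geometry considered, however, density gradients do not stabilize the decay in the way previously estimated.

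\begin{thebibliography}{99}
\bibitem{positive-note} The form $X\cdot\Omega X=(B_0/c)[\sigma^{-1}(\sum_j\sigma_j\xi_j^x)^2-\sum_j\sigma_j(\xi_j^x)^2]$, with $\xi_j^x=0$ for immobile species, is unchanged when the same number is subtracted from all $\xi_j^x$. After subtracting the ion displacement, only terms with $\sigma_j<0$ remain, so the form is nonnegative.
\bibitem{coefficient-note} For $\varepsilon=0$ this agrees with Ref.~\cite{Forsberg2006}. For the $\times$-polarization it corresponds to a coupling coefficient $\Omega_R$, whereas the preprint version of that paper has $2\Omega_R$ in the equation for the plasma waves. The value $\Omega_R$ is required by rotational symmetry at the cut-off, and also by the energy conservation law stated there.
\bibitem{energy-note} Testing the equation for $S_{\lambda_1}q$ against a single harmonic shows that each $p_n$ is in the domain of $L$, and that (\ref{forced}) holds harmonic by harmonic. Since $[(\lambda_1-in\bar\omega)^2+L]$ is invertible, $\phi$ equals $\int_0^\infty e^{-\lambda_1s}L^{-1/2}\sin(L^{1/2}s)\,(R-W\phi)(\tau-s)\,ds$, which has the same Fourier coefficients. The latter function has finite energy because $R-W\phi$ is square integrable over a period.
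\end{thebibliography}

\end{document}
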